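\documentclass[aps,reprint,floatfix]{revtex4-2}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{Coexistence and imbalance of percolating clusters in three-dimensional $\pm J$ Ising models of finite range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the $\pm J$ random-bond Ising model indicate that two percolating two-replica clusters of equal density form above the ordering temperature, and that their densities separate when order sets in. We prove this scenario for the three-dimensional model with a large but finite interaction range. For every fraction $0<\phi<1/2$ of antiferromagnetic bonds there are, on cooling, four regimes: no infinite cluster, two of exactly equal density, two of unequal density, and a single one. The first two also occur for $\phi=1/2$. We determine the three boundaries and both densities in the limit of large range. In this limit the density difference just below the Curie point is linear in the overlap, and the smaller cluster survives down to a separate, lower temperature. For nearest-neighbor interactions we establish the equal-density regime for every $0<\phi\le 1/2$ in high dimensions. Earlier existence proofs on $\Z^d$ required symmetric couplings and $d\ge7$.
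\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many ordering transitions can be understood as the percolation of suitably chosen clusters. The standard example is the Ising ferromagnet, whose magnetization is the density of the infinite Fortuin--Kasteleyn--Coniglio--Klein cluster~\cite{FK,CK}. Frustration destroys this correspondence. An alternative is offered by the clusters of Chayes, Machta, and Redner~\cite{CMR} and J\"org~\cite{Joerg} (CMRJ, or blue, clusters), which are built from two replicas. Machta, Newman, and Stein showed that in the Sherrington--Kirkpatrick model two giant clusters of this type are present well above the spin-glass transition, and that the overlap is the difference of their densities~\cite{MNS}.

M\"unster and Weigel simulated CMRJ clusters in the nearest-neighbor $\pm J$ model on the cubic lattice~\cite{MW}. In the disordered ferromagnet as well as in the spin glass, they found that two clusters of equal density percolate above the ordering temperature, and that the densities separate at that temperature. For the disordered ferromagnet they reported that the density difference qualitatively follows the square root of the overlap.

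The rigorous results on $\Z^d$ are recent and concern nearest-neighbor interactions. Pei proved that there are at most two infinite clusters~\cite{Pei1}. For symmetric couplings, he then located the onset of percolation as $d\to\infty$, and proved the coexistence of two clusters of equal density in high dimensions and, with computer assistance, at specific temperatures for $7\le d\le12$~\cite{Pei2}. His existence proofs rely on the symmetry of the couplings, so they do not apply to the disordered ferromagnet. They give no result for $d\le6$ and no regime of unequal densities. Gandolfi, Newman, and Stein have related order to a density imbalance for a different, signed notion of connectivity~\cite{GNS}.

Here we prove the scenario of Ref.~\cite{MW} in three dimensions, for interactions of a sufficiently large finite range and an arbitrary positive fraction of antiferromagnetic bonds. To our knowledge this is the first proof that two infinite CMRJ clusters coexist on a three-dimensional lattice, and the first on any $\Z^d$ that they can coexist with unequal densities. We also remove the symmetry assumption from the high-dimensional nearest-neighbor coexistence result. We do not prove that the clusters percolate in the nearest-neighbor model on $\Z^3$, and the ordered phase we treat is the ferromagnetic one.

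The paper proceeds as follows. Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:obs} collects the properties of bonds and spins on which the proofs rest. The finite-range model is treated in Sec.~\ref{sec:range} and the nearest-neighbor model in Sec.~\ref{sec:nn}. Section~\ref{sec:disc} discusses the results, and two appendices contain the estimates for the spin system.

\section{Model, phase diagram and cluster definitions}
\label{sec:model}

We consider the Hamiltonian
\begin{equation}
H_J(\sigma)=-\sum_{\langle x,y\rangle}J_{xy}\sigma_x\sigma_y,\qquad\sigma_x=\pm1,
\end{equation}
on a $d$-dimensional torus of side $L$. In the \emph{range-$R$ model} the bonds join all pairs with $0<|x-y|_\infty\le R$, so the coordination number is $z=(2R+1)^d-1$. In the \emph{nearest-neighbor model}, $z=2d$. The couplings are independent, equal to $-1$ with probability $\phi\in(0,1/2]$ and to $+1$ otherwise. We write $\eta=1-2\phi$ for their mean and $\beta=1/T$.

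Given $J$, the replicas $\sigma$ and $\tau$ are independent samples of the Gibbs distribution. We call $\tilde s_x=(\sigma_x,\tau_x)$ the \emph{type} of $x$ and $q_x=\sigma_x\tau_x$ its overlap. Given $J,\sigma,\tau$, bonds are occupied independently with probability
\begin{equation}
p_{xy}=\begin{cases}1-e^{-4\beta}&\text{if }J_{xy}\sigma_x\sigma_y=J_{xy}\tau_x\tau_y=1,\\0&\text{otherwise.}\end{cases}
\end{equation}
The components of the set $\omega$ of occupied bonds are the CMRJ clusters. Each lies in one of the two \emph{sectors} $\{q_x=1\}$ and $\{q_x=-1\}$.

A \emph{state} $\Prob$ is any subsequential local limit of the joint law of $(J,\sigma,\tau,\omega)$ as $L\to\infty$. In the range-$R$ model we take $L$ to be a multiple of $R!$, so that blocks of any side up to $R$ tile the torus. States are translation invariant, and hence spatial averages exist almost surely. For each sector, consider the density of its sites that lie in infinite clusters. We denote these two densities by $\rho_1\ge\rho_2$, and the absolute spatial averages of $\sigma_x$ and $q_x$ by $\widehat m$ and $\widehat q$.

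The phase diagram is expressed through a parameter $b\simeq z/T$. Let $m$ be the largest solution of $m=\tanh(\eta bm)$, which is positive precisely for $b>b_{\rm f}:=1/\eta$. Let $r_\pm$ be the largest solutions of
\begin{equation}
r_\pm=\frac{1\pm m^2}{2}-\frac{1-m^2}{2}\,e^{-2br_\pm}.
\label{eq:r}
\end{equation}
For $m=0$ both equal $\theta(b)/2$, where $\theta(b)$ is the largest solution of $\theta=1-e^{-b\theta}$. In general, $r_->0$ if and only if $b(1-m^2)>1$. For $b>b_{\rm f}$,
\[
\eta b(1-m^2)=1-\sum_{k\ge1}\frac{2m^{2k}}{4k^2-1}
\]
decreases strictly from $1$ to $0$. Hence there is a unique $b_2>b_{\rm f}$ at which $b(1-m^2)=1$. For $\phi=1/2$ we set $b_{\rm f}=b_2=\infty$.

\begin{theorem}
\label{thm:range}
Fix $d\ge2$, $0<\phi\le1/2$, $b>0$ and $\varepsilon>0$. Let $T=T(R)$ satisfy $z/T\to b$. For all sufficiently large $R$, almost surely in every state of the range-$R$ model,
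\begin{equation}
|\rho_1-r_+|,\ |\rho_2-r_-|,\ |\widehat m-m|,\ |\widehat q-m^2|\le\varepsilon,
\label{eq:limits}
\end{equation}
and the following hold.

(a) If $b<1$, there is no infinite cluster.

(b) If $1<b<b_{\rm f}$, there are exactly two infinite clusters, $\rho_1=\rho_2$, and $\widehat m=\widehat q=0$.

(c) If $b_{\rm f}<b<b_2$, there are exactly two infinite clusters, $\rho_1>\rho_2$, and $\widehat m,\widehat q>0$.

(d) If $b>b_2$, there is exactly one infinite cluster.
\end{theorem}

The exact statements (a)--(d) hold at finite $R$. The boundaries between them lie within $o(z)$ of
\begin{equation}
T_{\rm CMRJ}=z,\qquad T_{\rm f}=(1-2\phi)z,\qquad T_2=z/b_2 .
\end{equation}

\begin{theorem}
\label{thm:nn}
Fix $0<\phi\le1/2$, $0<b<b_{\rm f}$ and $\varepsilon>0$. Let $T=T(d)$ satisfy $2d/T\to b$. For all sufficiently large $d$, almost surely in every state of the nearest-neighbor model,
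\[
\rho_1=\rho_2,\qquad|\rho_1-\theta(b)/2|\le\varepsilon,\qquad\widehat m=\widehat q=0 .
\]
If $b>1$, there are exactly two infinite clusters.
\end{theorem}

For $\phi=1/2$, the existence of the two clusters in Theorem~\ref{thm:nn} and the equality of their densities are due to Pei~\cite{Pei2}.

\section{Observables and coarse graining}
\label{sec:obs}

\subsection{Percolation quantities}

After averaging over the couplings, the bonds are almost independent given the spins. For types $\alpha,\alpha'$, put $w(\alpha,\alpha')=1-\phi$ if $\alpha'=\alpha$, $w(\alpha,\alpha')=\phi$ if $\alpha'=-\alpha$, and $w(\alpha,\alpha')=0$ otherwise. The following comparison goes back to Refs.~\cite{DSG,MNS}.

\begin{lemma}
\label{lem:bond}
Given all spins and the values of $J$ and $\omega$ on all other bonds, the probability of either value of $J_{xy}$ is within a factor $e^{\pm8\beta}$ of its a priori probability. Hence the conditional probability that $xy$ is occupied lies between
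\begin{equation}
p^\pm_{xy}=e^{\pm8\beta}(1-e^{-4\beta})\,w(\tilde s_x,\tilde s_y).
\end{equation}
\end{lemma}

\begin{proof}
On the torus, reversing $J_{xy}$ changes the two-replica Boltzmann factor and the squared partition function each by a factor of at most $e^{4\beta}$. The resulting inequalities for cylinder events pass to the limit.
\end{proof}

For small $\beta$ we can therefore sample the bonds one at a time and obtain a coupling $\omega^-\subset\omega\subset\omega^+$. Given the spins, the bonds of $\omega^\pm$ are independent with probabilities $p^\pm_{xy}$, and the pairs $(\omega^-_e,\omega^+_e)$ are independent for different bonds $e$.

The next lemma is due to Pei~\cite{Pei1} for the nearest-neighbor model.

\begin{lemma}
\label{lem:unique}
Almost surely, each sector contains at most one infinite cluster.
\end{lemma}

\begin{proof}
Consider the occupied bonds in the sector $q=1$, and a bond $e$ that is not among them. At each endpoint of $e$ with $q=-1$, vacate all bonds and reverse $\tau$. Then choose $J_e$ so that $e$ is satisfied in both replicas, and occupy it. This local map adds $e$ to the process and leaves the process otherwise unchanged. It alters the weight of a configuration by a factor bounded uniformly in $L$. The process is thus translation invariant with positive finite energy, which implies uniqueness of its infinite cluster~\cite{BK,GKN}. The other sector follows from $\tau\to-\tau$.
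\end{proof}

\subsection{Thermal quantities}

Exact equality of the densities follows from the decay of correlations, as in Ref.~\cite{Pei2} for symmetric couplings. Appendix~\ref{app:decay} proves the version we need.

\begin{proposition}
\label{prop:equal}
In either model, suppose that
\begin{equation}
\lambda^2:=\tanh^2\!\beta\,\bigl[\eta^2(z-1)^2+(1-\eta^2)(z-1)\bigr]<1 .
\label{eq:lambda}
\end{equation}
Then $\rho_1=\rho_2$ and $\widehat m=\widehat q=0$ almost surely in every state.
\end{proposition}

If $z\to\infty$ and $z\beta\to b$, then $\lambda\to\eta b$. The condition therefore holds for large $z$ whenever $b<b_{\rm f}$.

\subsection{Block variables}

In the range-$R$ model, fix a large integer $K$ and a small $\zeta>0$, with $\zeta<1-m$, and $\zeta<m$ if $m>0$. Divide the lattice into \emph{blocks} of side $\ell=\lfloor R/K\rfloor$ and volume $n=\ell^d$. Two distinct blocks are \emph{neighbors} if their $\ell^\infty$ distance, in units of $\ell$, is at most $K+1$. For large $R$, every bond lies inside a block or joins neighbors.

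For one replica, let $m_X$ be the mean spin in block $X$. Its \emph{sign} is $\chi_X=-1$ if $m>0$ and $m_X<0$, and $\chi_X=1$ otherwise. The block is \emph{deviant} if $|\chi_Xm_X-m|>\zeta$. A \emph{wall} is a pair of neighbors with opposite signs. A block is \emph{defective} if it is deviant or belongs to a wall. Finally, a block is \emph{bad} if it is defective in either replica, or if its mean overlap $q_X$ satisfies
\begin{equation}
|q_X-m_X^\sigma m_X^\tau|>\zeta .
\label{eq:badq}
\end{equation}
In a block that is not bad, the frequencies of the four types are within $O(\zeta)$ of
\begin{equation}
\pi(s,s')=\tfrac14(1+\chi^\sigma ms)(1+\chi^\tau ms').
\label{eq:pi}
\end{equation}

\begin{proposition}
\label{prop:blocks}
Let $d\ge2$ and $z\beta\to b$. For every such $\zeta$ and every sufficiently large $K$ there is $c>0$ such that, for all large $R$, all states and all finite sets $A$ of blocks,
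\[
\Prob(\text{all blocks of $A$ are bad})\le e^{-cn|A|}.
\]
\end{proposition}

The proof is in Appendix~\ref{app:contour}. We use the proposition together with a standard Peierls estimate, in which $*$-connected refers to $\ell^\infty$ adjacency.

\begin{lemma}
\label{lem:peierls}
For $d\ge2$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Let a random set $U\subset\Z^d$ satisfy $\Prob(A\subset U)\le\delta^{|A|}$ for all finite $A$. Then almost surely $\Z^d\setminus U$ has an infinite nearest-neighbor component $\mathcal C$ whose complement has only finite $*$-components. The fraction of $[-N,N]^d$ outside $\mathcal C$ is at most $\varepsilon$ with probability tending to one as $N\to\infty$.
\end{lemma}

\begin{proof}
At most $C^j$ $*$-connected sets of size $j$ contain or enclose a given site. For small $\delta$, all $*$-components of $U$ are therefore finite, and finitely many enclose any site. Their outer boundaries are connected~\cite{Timar}, so the sites that they neither contain nor enclose form the required $\mathcal C$. For $k$ widely separated sites outside $\mathcal C$, the enclosing components are disjoint unless one of them is large. The $k$th moment of the fraction thus has upper limit at most $[\sum_{j\ge1}(C\delta)^j]^k\le(\varepsilon/2)^k$. Apply Markov's inequality and let $k\to\infty$.
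\end{proof}

\section{Clusters in the finite-range model}
\label{sec:range}

We now prove Theorem~\ref{thm:range}. Within a large cube, each sector resembles an inhomogeneous random graph. We identify its giant component and then join neighboring cubes, as is done for independent spread-out percolation~\cite{Penrose93,BJRspread}.

\subsection{Limiting densities}

We use the following results of Bollob\'as, Janson, and Riordan (Theorems 3.1, 3.6 and 9.1 and Sec.~6 of Ref.~\cite{BJR}). Let vertices carry marks in a compact metric space, such that their counting measure divided by $N$ converges weakly to a finite measure $\nu$. Join them independently with probabilities $(1+o(1))\kappa/N$, where the kernel $\kappa$ is bounded, symmetric, irreducible and almost everywhere continuous. Consider the branching process in which a particle with mark $\xi$ has Poisson offspring of intensity $\kappa(\xi,\cdot)\,d\nu$. Let $f(\xi)$ be its survival probability, and $f_k(\xi)$ the probability that its total progeny is at least $k$. Up to $o(N)$ in probability, the largest component has $N\int f\,d\nu$ vertices, the second largest has none, and $N\int f_k\,d\nu$ vertices lie in components of size at least $k$. Moreover, $f\ne0$ if and only if the integral operator of $\kappa$ has norm greater than one on $L^2(\nu)$. In that case $f$ is the only nonzero, nonnegative solution of $f=1-\exp(-\int\kappa f\,d\nu)$.

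In our case $N=R^d$, and the mark of $x$ is $(x/R,\tilde s_x)$. The measure $\nu$ is Lebesgue measure times $\pi$, restricted to one sector, and
\begin{equation}
\kappa=4b\,2^{-d}\,w(\alpha,\alpha')\,\mathbf 1\{|x-y|_\infty\le R\}.
\end{equation}
The kernel is irreducible because $0<\phi<1$. We call $q=\chi^\sigma\chi^\tau$ the \emph{majority} sector and the other one the \emph{minority} sector. Reversing a replica does not change $w$, so we may take $\chi^\sigma=\chi^\tau=1$. Put $u=(1+m)/2$ and $v=(1-m)/2$.

First consider the branching process in all of space, where the survival probability depends only on the type. In the minority sector both types have frequency $uv$, and the mean number of children is $4buv=b(1-m^2)$. The total frequency of surviving roots is $2uv\,\theta(4buv)=r_-$.

In the majority sector the types $(1,1)$ and $(-1,-1)$ have frequencies $u^2$ and $v^2$. Their survival probabilities $a_\pm$ solve
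\begin{equation}
1-a_\pm=e^{-2b(\varrho\pm\eta\mu)},
\label{eq:apm}
\end{equation}
where $\varrho=u^2a_++v^2a_-$ and $\mu=u^2a_+-v^2a_-$. For $m=0$, symmetry gives $\varrho=\theta(b)/2=r_+$. Let $m>0$, so that $e^{2b\eta m}=u/v$. At $r_+=m$ the right side of Eq.~\eqref{eq:r} is at least $m$, and hence $r_+\ge m$. Define $a_\pm\ge0$ by inserting $\varrho=r_+$ and $\mu=m$ into Eq.~\eqref{eq:apm}. Then
\[
u^2(1-a_+)=v^2(1-a_-)=uv\,e^{-2br_+}.
\]
It follows that $u^2a_+-v^2a_-=m$ and, by Eq.~\eqref{eq:r}, that $u^2a_++v^2a_-=r_+$. This is a nonzero solution, so it is the survival probability, and the frequency of surviving roots is $r_+$. Subtracting the two equations~\eqref{eq:r} shows that $r_+-r_-\ge m^2$.

Now confine the process to a cube centered at the root. As the cube grows, the survival probability increases to a limit that depends only on the type and solves the unconfined fixed-point equation. If the unconfined process is supercritical, then so is the confined one in a large cube, as one sees by testing the operator on the Perron vector times the indicator of the cube. The limit is then nonzero, and so it equals the unconfined survival probability. Consequently, for a cube of side $SR$, we have $S^{-d}\int f\,d\nu\to r_\pm$ as $S\to\infty$.

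\subsection{Percolating sectors}
\label{sec:perc}

Fix $\varepsilon>0$, smaller than one third of each nonzero $r_\pm$. Choose $k$ so that, in each sector of the unconfined process, the frequency of roots with progeny at least $k$ is at most $r_\pm+\varepsilon$. Then choose an integer $S\ge k/\varepsilon$ with $S^{-d}\int f\,d\nu\ge r_\pm-\varepsilon$. Tile $\Z^d$ by cubes $B_i$ of side $SR$ and volume $|B|$.

Call $B_i$ \emph{regular} if no bad block meets it or any $*$-adjacent cube. The signs $\chi^\sigma,\chi^\tau$ are then constant on these cubes, which defines the majority and minority sectors there. Call a regular cube \emph{sound} if the following hold in both sectors, with $r=r_+$ or $r_-$ as appropriate.

(i) If $r>0$, then $\omega^-$ restricted to $B_i$ has a cluster of at least $(r-2\varepsilon)|B|$ sites. For each cube $B_j$ sharing a face with $B_i$, the restriction to $B_i\cup B_j$ has only one cluster that large.

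(ii) At most $(r+2\varepsilon)|B|$ sites lie in clusters of size at least $k$ of $\omega^+$ restricted to $B_i$.

Given any $\delta_1>0$, take $\zeta$ small, then $K$ large, and then $R$ large. Conditionally on any spin configuration in which $B_i$ is regular, (i) and (ii) then hold with probability at least $1-\delta_1$. Indeed, otherwise there would be a sequence of counterexamples with $\zeta\to0$ and $K,R/K\to\infty$. By Eq.~\eqref{eq:pi}, their empirical measures converge to $\nu$ after reversing replicas if necessary. This contradicts the random-graph results above.

Any finite set $A$ of cubes contains at least $|A|/4^d$ cubes at mutual distance at least four. Given the spins, conditions (i) and (ii) for these cubes are independent. Each irregular one among them supplies a different bad block. Proposition~\ref{prop:blocks} therefore gives
\begin{equation}
\Prob(\text{no cube of $A$ is sound})\le(\delta_1+Ce^{-cn})^{|A|/4^d},
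\label{eq:sound}
\end{equation}
where $C$ is the number of blocks involved in the regularity of one cube. For small $\delta_1$ and large $R$, Lemma~\ref{lem:peierls} provides an infinite component $\mathcal C$ of sound cubes. The two signs are constant on $\mathcal C$.

In a sector with $r>0$, condition (i) joins the large clusters of all cubes of $\mathcal C$ into one infinite cluster of $\omega$. Its density is at least $(1-\varepsilon)(r-2\varepsilon)$. Conversely, a site of $B_i$ in an infinite cluster either is counted in (ii) or lies within distance $kR$ of the complement of $B_i$. The latter sites make up a fraction at most $2dk/S\le2d\varepsilon$ of the cube. The density is thus at most $r+(2d+3)\varepsilon$. These bounds hold almost surely because spatial averages converge almost surely.

In every cube of $\mathcal C$, the averages of $\sigma_x$ and $q_x$ are within $O(\zeta+1/K)$ of $\chi^\sigma m$ and $\chi^\sigma\chi^\tau m^2$. Since $\varepsilon$, $\zeta$ and $1/K$ can be taken arbitrarily small, Eq.~\eqref{eq:limits} follows.

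For $1<b<b_2$ both $r_\pm$ are positive, so Lemma~\ref{lem:unique} gives exactly two infinite clusters. Part (b) now follows from Proposition~\ref{prop:equal}. Part (c) follows from Eq.~\eqref{eq:limits} and $r_+-r_-\ge m^2>0$.

\subsection{Non-percolating sectors}

In cases (a) and (d) we have $b(1-m^2)<1$. Use cubes of side $R^2$, with regularity defined as before. Now call a regular cube sound if no self-avoiding path of $R$ bonds of $\omega^+$ starts in it in the minority sector. In case (a), where $m=0$, impose this in both sectors.

Such a path stays in the $*$-adjacent cubes. By Eq.~\eqref{eq:pi}, every site $x$ from which it takes a step satisfies
\[
\sum_yp^+_{xy}\le b(1-m^2)+O(\zeta+1/K)+o(1)\le\lambda'<1
\]
for small $\zeta$ and large $K$ and $R$. Given the spins, a regular cube therefore fails to be sound with probability at most $\delta_1=R^{2d}\lambda'^R$. Equation~\eqref{eq:sound} holds again, with $C$ growing polynomially in $R$, and Lemma~\ref{lem:peierls} applies.

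Every infinite self-avoiding path visits a cube of $\mathcal C$. Hence the sector that is the minority on $\mathcal C$ has no infinite cluster, and in case (a) neither sector has one. In case (d) we have $r_+>0$, so Sec.~\ref{sec:perc} supplies an infinite cluster, which is unique by Lemma~\ref{lem:unique}. This completes the proof of Theorem~\ref{thm:range}.

\section{Clusters in the nearest-neighbor model}
\label{sec:nn}

To prove Theorem~\ref{thm:nn} we explore the cluster of the origin. With biased couplings, the least favorable exterior spins exert fields of order one, so a bound uniform in the exterior loses a constant factor. We avoid this by keeping the explored set sparse and showing that the unexplored spins remain unmagnetized.

Condition $\Prob$ on an arbitrary translation-invariant event of positive probability. Such an event is a tail event up to a null set (Proposition 14.9 of Ref.~\cite{Georgii}). Lemma~\ref{lem:bond} and the local conditional laws of spins and bonds therefore remain valid. We show that the conditional probability that the origin is in an infinite cluster tends to $\theta(b)$, uniformly in the state and the event. Then $\rho_1+\rho_2$ is almost surely close to $\theta(b)$, and the theorem follows from Proposition~\ref{prop:equal} and Lemma~\ref{lem:unique}.

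Initially only the origin is \emph{discovered}. The type of a site is revealed when it is discovered. To \emph{process} a discovered site, reveal one at a time whether its bonds to undiscovered sites are occupied. The sites reached become discovered and are its \emph{children}. A finite history of this procedure is \emph{$N$-sparse} if every site has at most $N$ discovered neighbors.

Following Penrose~\cite{Penrose96}, we project to the plane. Split the coordinates into groups of sizes $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$, and map a site to the pair of sums of its coordinates in each group. The $z$ steps fall into four classes of size $z/4+O(1)$, one for each unit step of $\Z^2$.

\begin{lemma}
\label{lem:offspring}
Fix $N$ and $b<b_{\rm f}$. Given an $N$-sparse history, process a discovered site that has not been processed. As $d\to\infty$, the numbers of its children in the four classes converge in total variation to independent Poisson variables of mean $b/4$, uniformly in the history.
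\end{lemma}

\begin{proof}
All expectations are conditional on the history. Define
\[
\bar\sigma_y=\frac1z\sum_{y'\sim y}\sigma_{y'},\qquad h_y=\beta\sum_{y'\sim y}J_{yy'}\sigma_{y'} .
\]
At an undiscovered site $y$, at most $N$ bonds have been revealed, and all of them are vacant. By Lemma~\ref{lem:bond}, given the spins, the other couplings at $y$ have successive conditional means $\eta+O(\beta)$. A martingale variance bound gives
\begin{equation}
\E|h_y-\eta z\beta\,\bar\sigma_y|=O(\beta\sqrt z+z\beta^2+N\beta)=o(1).
\label{eq:field}
\end{equation}

Now fix any site $x$, and condition also on $J$ and on all spins except those at the undiscovered neighbors of $x$. These neighbors are mutually nonadjacent, so their types are independent. Each revealed vacant bond multiplies the weight of a type by a factor in $[e^{-4\beta},1]$. The law of $\tilde s_y$ is therefore within $O(N\beta)$ of that of two independent spins, the first with mean $\tanh h_y$ and the second with the analogous mean for $\tau$. With Eq.~\eqref{eq:field}, this yields
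\[
\E|\bar\sigma_x|\le\eta z\beta\,\sup_y\E|\bar\sigma_y|+o(1).
\]
Since $\eta z\beta\to\eta b<1$, the supremum is $o(1)$. Hence $\E|h_y|=o(1)$ at all undiscovered sites, and the same holds for $\tau$.

By conditional independence, each type then has frequency $1/4+o(1)$, in probability, in each class of neighbors of the site being processed. The sums of $p^\pm_{xy}$ over a class are thus $b/4+o(1)$. Lemma~\ref{lem:bond} and the Poisson approximation finish the proof.
\end{proof}

Any bounded number of processing steps is thus approximated by a branching random walk on $\Z^2$ with Poisson offspring of mean $b$. In particular, the probability that the cluster of the origin has at least $N$ sites converges to the probability of total progeny at least $N$. Letting $N\to\infty$ gives the upper bound $\theta(b)$.

For the lower bound let $b>1$ and $\delta>0$. A $k$-step simple random walk on $\Z^2$, with $k$ odd, ends at a given neighbor of its start with probability of order $1/k$. Choose $k$ so that this probability exceeds $2b^{-k}$. By the law of large numbers there are $j$ and $N_0$ with the following property. Starting from $j$ particles at one site, with probability at least $1-\delta$, generation $k$ has at least $j$ particles at each of the four neighbors, and fewer than $N_0$ particles are born up to that generation.

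A \emph{trial} at a site of $\Z^2$ takes $j$ discovered, unprocessed sites projecting to it and explores $k$ generations from them. It is aborted when $N_0$ new sites have been discovered. It succeeds if the event just described occurs, and it then supplies starting sites for trials at all four neighbors. We perform at most one trial at each site of $\Z^2$.

To start, note that the branching random walk grows exponentially on survival, while it occupies polynomially many sites. Hence, for large $d$, an initial exploration that discovers at most some fixed number $N_1$ of sites produces $j$ unprocessed sites with a common projection, with probability at least $\theta(b)-\delta$.

Sites discovered in a trial project to within distance $k$ of its location. All histories are therefore $N$-sparse with $N=N_1+N_0(2k+3)^2$, which does not depend on $d$. By Lemma~\ref{lem:offspring}, for large $d$ each trial succeeds with conditional probability at least $1-2\delta$. The successful trials thus dominate the cluster of a given site in independent site percolation on $\Z^2$ with that density~\cite{GM}. This cluster is infinite with probability tending to one as $\delta\to0$, and infinitely many successes give an infinite CMRJ cluster. This proves the lower bound and Theorem~\ref{thm:nn}.

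\section{Discussion}
\label{sec:disc}

The sequence observed in Ref.~\cite{MW}, in which two equal clusters percolate first and become unequal in the ordered phase, holds rigorously in a three-dimensional disordered ferromagnet of finite range. Equation~\eqref{eq:r} sharpens it in two respects.

First, the smaller cluster does not disappear at the Curie point. It remains infinite down to $T_2<T_{\rm f}$. Second, for $0<\phi<1/2$, subtracting the two equations~\eqref{eq:r} and applying the mean value theorem gives
\begin{equation}
\lim_{b\downarrow b_{\rm f}}\frac{r_+-r_-}{m^2}=\frac1{1-b_{\rm f}[1-\theta(b_{\rm f})]}\in(1,\infty).
\end{equation}
The limiting density difference is therefore linear in the overlap $m^2$. At $\phi=0$, in contrast, Eq.~\eqref{eq:r} is solved by $r_+=m$ and $r_-=0$, so the difference is the square root of the overlap. The coefficient above diverges as $1/(2\phi)$ for $\phi\to0$. This suggests reading the square-root behavior reported in Ref.~\cite{MW} as a crossover from the pure model. Since we take $R\to\infty$ first, this is not a statement about critical exponents at fixed range.

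Several questions remain open. The required range or dimension depends on $\phi$ and $b$ and is not explicit, and the windows of width $o(z)$ around the three boundaries are not resolved. For $\phi=1/2$ the spin-glass transition is expected at temperatures of order $\sqrt z$, so the imbalance problem of Ref.~\cite{Pei2} for symmetric couplings is not settled here. For the nearest-neighbor cubic lattice at $\phi=1/2$, Eq.~\eqref{eq:lambda} holds for $T>2.08$, which includes the measured percolation temperature $3.51$~\cite{MW}. In this range there are either no infinite clusters or exactly two of equal density, and it remains to prove that the second alternative occurs.

\appendix

\section{Decay of correlations and equality of densities}
\label{app:decay}

We prove Proposition~\ref{prop:equal} by a mean-square cavity estimate in the spirit of Refs.~\cite{FZ,Pei2}, keeping track of the bias. Consider any finite graph with degrees at most $z$ and with arbitrary nonrandom fields. Define
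\[
G_{xy}=\tfrac12\bigl(\langle\sigma_y|\sigma_x=1\rangle-\langle\sigma_y|\sigma_x=-1\rangle\bigr).
\]
The thermal covariance is $\Cov(\sigma_x,\sigma_y)=(1-\langle\sigma_x\rangle^2)G_{xy}$. Let $\|\cdot\|$ be the $L^2$ norm over the couplings. Let $g_j\le1$ be the supremum of $\|G_{xy}\|$ over all such graphs and fields, and over all pairs at graph distance at least $j$ with $\deg x\le z-1$.

Let $x\ne y$ be at distance at least $j\ge1$, and let $x_1,\dots,x_k$ be the neighbors of $x$. For $s\in\{\pm1\}^k$, let $\psi(s)$ be the mean of $\sigma_y$ when $x$ is deleted and a field $s_i$ is added at $x_i$. Then
\[
G_{xy}=\Psi(J_{xx_1},\dots,J_{xx_k}),\quad\Psi(s)=\tfrac12[\psi(s)-\psi(-s)],
\]
and $\psi$ is independent of the couplings at $x$. Write $\partial_i$ for half the difference between the values at $s_i=1$ and $s_i=-1$, and put $t=\tanh\beta$. Direct calculation gives
\[
\partial_i\psi=t\,\frac{1-\langle\sigma_{x_i}\rangle^2}{1-t^2\langle\sigma_{x_i}\rangle^2}\,G_{x_iy},
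\]
where the right side refers to the system with $x$ deleted and $s_i=0$. Hence $\|\partial_i\psi(s)\|$ and $\|\partial_i\Psi(s)\|$ are at most $tg_{j-1}$ for each fixed $s$.

Let $\E_a$ average over independent $s_i$ with mean $a$. Multilinearity and the Efron--Stein inequality give
\begin{align*}
\E_\eta\Psi&=\frac12\int_{-\eta}^{\eta}\sum_i\E_a\partial_i\psi\,da,\\
\operatorname{Var}_\eta\Psi&\le(1-\eta^2)\sum_i\E_\eta(\partial_i\Psi)^2 .
\end{align*}
It follows that
\[
\|G_{xy}\|^2\le t^2\bigl[\eta^2k^2+(1-\eta^2)k\bigr]g_{j-1}^2 .
\]
Thus $g_j\le\lambda^j$. Without the restriction on $\deg x$, we obtain $\|\Cov(\sigma_x,\sigma_y)\|\le C\lambda^{j-1}$. Sending fields to infinity shows that the bound also holds when any prescribed spins are pinned.

For a finite set $A$, write $\sigma_A=\prod_{x\in A}\sigma_x$. Reveal the spins of $A$ one at a time. Each martingale increment of $\sigma_A$ is a coefficient of modulus at most one times the conditionally centered new spin. Doing this for two disjoint sets $A,A'$ bounds $|\Cov(\sigma_A,\sigma_{A'})|$ by a finite sum of terms $|\Cov(\sigma_x,\sigma_y)|$, with $x\in A$, $y\in A'$ and some spins of $A\cup A'$ pinned. In zero field $\langle\sigma_A\rangle=0$ for odd $|A|$. For such $A$, therefore, $\|\langle\sigma_A\sigma_{A'}\rangle\|\to0$ as the two sets are moved apart, uniformly in $L$.

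Now let $F_0$ be a bounded local function of $(J,\sigma,\tau,\omega)$ that is odd under $\sigma\to-\sigma$, and let $F_x$ be its translates. Averaging over $\omega$ turns $F_0$ into a finite sum of terms $c_{AB}(J)\sigma_A\tau_B$ with bounded coefficients and odd $|A|$. The replicas are independent on the torus, so $\E[F_0F_x]\to0$ as $|x|\to\infty$ in every state. The spatial average of $F_x$ therefore vanishes almost surely.

The choices $F_x=\sigma_x$ and $F_x=q_x$ give $\widehat m=\widehat q=0$. Finally, take $F_x$ to be $q_x$ times the indicator that the cluster of $x$ has at least $k$ sites. Letting $k\to\infty$ gives $\rho_1=\rho_2$.

\section{Contour estimate for the block variables}
\label{app:contour}

We prove Proposition~\ref{prop:blocks} on the torus; the events involved are local, so the bound passes to states. Contour estimates for ferromagnets with long but finite range were obtained in Refs.~\cite{CP,BZ}. We give a direct argument that accommodates couplings of both signs. The positive constants $c_0,C_0$ do not depend on $K$ or $R$, while $c,C$ may depend on $K$. All of them may depend on $d,\phi,b,\zeta$.

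\emph{Energy.} Call two distinct blocks \emph{close} if their distance is at most $K-1$. All pairs of sites in close blocks are joined by bonds. Let $znP_{XY}$ be the number of ordered pairs $(x,y)\in X\times Y$ joined by a bond. Then $P$ is symmetric and stochastic, $P_{XY}\le C_0K^{-d}$, and $P_{XY}\ge c_0K^{-d}$ for close blocks. We decompose
\begin{equation}
-\beta H_J=\frac{n\eta b}2\sum_{X,Y}P_{XY}m_Xm_Y+\sum_{\{X,Y\}}(E_{XY}+V_{XY}).
\label{eq:energy}
\end{equation}
The second sum includes $X=Y$. Here $V_{XY}$ is the sum of $\beta(J_{xy}-\eta)\sigma_x\sigma_y$ over the bonds between $X$ and $Y$, and $E_{XY}$ is the remainder. Both depend on $\sigma$ only through the products $\sigma_x\sigma_y$ with $x\in X$ and $y\in Y$. For close blocks $E_{XY}=o(n)$. For each $X$ there are at most $C_0K^{d-1}$ other contributing blocks $Y$, and for these $|E_{XY}|\le C_0nK^{-d}$.

The variables $\Delta_{XY}=\max_\sigma|V_{XY}|$ are independent. A union bound, Hoeffding's lemma and $\beta n\le C$ give
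\[
\E e^{2\sqrt n\Delta_{XY}}\le2\cdot4^ne^{2\beta^2n^3}\le e^{Cn}.
\]
By Jensen's inequality, $\E e^{2\Delta_{XY}}\le e^{C\sqrt n}$. Hence, for any fixed set $\Gamma$ of blocks,
\begin{equation}
\E\exp\Bigl(2\sum_{\{X,Y\}\cap\Gamma\ne\emptyset}\Delta_{XY}\Bigr)\le e^{C\sqrt n|\Gamma|}.
\label{eq:disorder}
\end{equation}

A block has $2^n\exp[-nI(m_X)+O(\ln n)]$ configurations with mean $m_X$, where $I(s)=\int_0^s\operatorname{artanh}s'\,ds'$. Entropy and the first term of Eq.~\eqref{eq:energy} thus combine to $-n\mathcal F$, with
\[
\mathcal F=\sum_XW(m_X)+\frac{\eta b}4\sum_{X,Y}P_{XY}(m_X-m_Y)^2
\]
and $W(s)=I(s)-\eta bs^2/2$. The function $W$ is even, and $W'$ is negative on $(0,m)$ and positive on $(m,1)$.

\emph{Contours.} Consider one replica, and split its defective blocks into components under the neighbor relation. A set of neighbor pairs is a \emph{cut} if it is the set across which some function $\xi_X=\pm1$ changes sign. The set of all walls is a cut.

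The walls of a component with fewer than $L/\ell$ blocks also form a cut. Indeed, they meet every triangle of neighbors an even number of times, and the component misses some closed coordinate line in each direction. These triangles and lines generate all cycles.

Suppose that all blocks of $A$ are defective. Let $\Gamma$ be the union of the components that meet $A$ and of all components with at least $L/\ell$ blocks. The omitted components are small, so the walls of $\Gamma$ form a cut.

Fix $\Gamma$ and the magnetizations on it, for which there are at most $(n+1)^{|\Gamma|}$ choices. These data determine the walls of $\Gamma$, a function $\xi$ for their cut, and the set $D\subset\Gamma$ of deviant blocks. Let $N_{\rm c}$ be the number of close walls in $\Gamma$ with neither block in $D$. We modify the configuration in two steps.

First multiply the spins of each block $X$ by $\xi_X$. This removes the walls of $\Gamma$ and leaves the products of spins across all other neighbor pairs unchanged. Each removed wall lowers $\mathcal F$ by $2\eta bP_{XY}|m_Xm_Y|$. In total $\mathcal F$ falls by at least $c_0K^{-d}N_{\rm c}$; if $m=0$ there are no walls.

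Second, put $u_X=\chi_Xm_X-m$. In every $X\in D$, replace the spins by an arbitrary configuration with the same sign and with $u_X$ changed to $(\zeta-\gamma)\operatorname{sgn}u_X$, up to rounding. Here $0<\gamma\le\zeta/2$. This lowers $W(m_X)$ by at least $\gamma W_*$, where $W_*>0$ is the minimum of $|W'(s)|$ on $\zeta/2\le|s-m|\le\zeta$.

After the first step, $X$ has the same sign as its neighbors, so $(m_X-m_Y)^2=(u_X-u_Y)^2$. If $Y\in D$, the second step does not increase this term, since truncation is a contraction. If $Y\notin D$, then $|u_Y|\le\zeta$, and the term increases by at most $\gamma^2$. The net gain per block of $D$ is at least $\gamma W_*-\eta b\gamma^2/2$, which is positive for a small $\gamma$ independent of $K$. Altogether $\mathcal F$ falls by at least
\begin{equation}
c_0\bigl(|D|+K^{-d}N_{\rm c}\bigr).
\label{eq:gain}
\end{equation}

It remains to bound the change of the terms $E_{XY}$. Let $N_{\rm f}$ be the number of walls of $\Gamma$ that are not close. For such a wall $XY$, at least $c_0K^d$ blocks $Z$ near its midpoint are close to both $X$ and $Y$. For each $Z$, one of $XZ$ and $ZY$ is a wall of $\Gamma$. Each close wall arises in this way at most $C_0K^{d-1}$ times. Since at most $C_0K^d|D|$ walls meet $D$,
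\begin{equation}
N_{\rm f}\le\frac{C_0}K\bigl(N_{\rm c}+K^d|D|\bigr).
\label{eq:far}
\end{equation}
Only pairs that meet $D$ or are walls of $\Gamma$ are affected. The sum of the $E_{XY}$ therefore changes by at most
\[
C_0n\bigl(K^{-1}|D|+K^{-d}N_{\rm f}\bigr)+o(n|\Gamma|).
\]
By Eq.~\eqref{eq:far}, for large $K$ the first term is at most $n/2$ times the gain~\eqref{eq:gain}. Equation~\eqref{eq:far} also gives $|\Gamma|\le C(|D|+N_{\rm c})$. The net gain in the exponent is thus at least $cn|\Gamma|$.

The original spins outside $D$ can be recovered from the modified ones, and the numbers of configurations inside $D$ are accounted for by $I$. At fixed $J$, the Gibbs probability of the chosen data is therefore at most
\[
\exp\Bigl(-cn|\Gamma|+C|\Gamma|\ln n+2\sum_{\{X,Y\}\cap\Gamma\ne\emptyset}\Delta_{XY}\Bigr).
\]
Sum over the magnetizations and average using Eq.~\eqref{eq:disorder}. For large $R$, a given $\Gamma$ then occurs with probability at most $e^{-2cn|\Gamma|}$, with a new constant $c$.

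At most $C^j$ connected sets of $j$ blocks contain a given block. Put $s_j=C^je^{-cnj}$. Since $\Gamma\supset A$, the sum over $\Gamma$ is at most
\[
e^{-cn|A|}\Bigl(1+\sum_{j\ge1}s_j\Bigr)^{|A|}\exp\Bigl(L^d\sum_{j\ge L/\ell}s_j\Bigr).
\]
For large $R$, the last factor tends to one as $L\to\infty$. Thus all blocks of $A$ are defective with probability at most $e^{-cn|A|/2}$ in every state.

\emph{Block overlaps.} Condition on $J$, on $\tau$, on $\sigma$ outside $A$, and on the magnetizations of $\sigma$ in the blocks of $A$. By Eq.~\eqref{eq:energy}, the density of the remaining spins with respect to the uniform law is at most
\[
\exp\Bigl(\frac{C_0n|A|}K+o(n|A|)+2\sum_{\{X,Y\}\cap A\ne\emptyset}\Delta_{XY}\Bigr).
\]
Under the uniform law the blocks are independent, and $q_X$ has mean $m_X^\sigma m_X^\tau$. Hoeffding's inequality for sampling without replacement~\cite{Hoeffding} bounds the probability of Eq.~\eqref{eq:badq} by $2e^{-n\zeta^2/8}$ per block. For large $K$, Eq.~\eqref{eq:disorder} then shows that Eq.~\eqref{eq:badq} holds throughout $A$ with probability at most $e^{-cn|A|}$.

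Finally, if all blocks of $A$ are bad, then at least a third of them are bad for the same one of the three reasons. Summing over the at most $3\cdot2^{|A|}$ choices of reason and subset proves Proposition~\ref{prop:blocks}.

\end{document}
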